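\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\mathsf p_\sharp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}
\title[Generalized Characteristics without Convexity]{Generalized Characteristics for Finite Entropy Solutions of Scalar Laws and Rich Systems, without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\rightskip .85cm \leftskip .85cm \parindent 0pt
\begin{footnotesize}
{\sc Abstract.} Contreras Hip, Lamy and Marconi constructed generalized characteristics for weak solutions of
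\[
\partial_t u+\partial_x f(u)=0
\]
whose entropy productions are measures, when $u$ is scalar and $f$ is uniformly convex. We construct them, forward and backward from every point, for every scalar $C^1$ flux, and for every characteristic family of every strictly hyperbolic rich system, in particular of $2\times2$ systems in Riemann coordinates. Neither genuine nonlinearity nor smallness is assumed. We also show that characteristics are stable under uniform limits, and we describe the extremal ones. Counterexamples show that the finite-entropy condition, the richness of the system and the restriction to one space dimension cannot be dropped.

\end{footnotesize}}

\section{Introduction}

We study bounded weak solutions of the conservation law
\begin{align}\label{eq:scl}
\partial_t u+\partial_x f(u)=0,\qquad t\in(0,T),\ x\in\R,
\end{align}
starting with the scalar case, where $f\in C^1(\R)$ is arbitrary. A smooth entropy $\eta$, with flux $q$ given by $q'=\eta'f'$, has the entropy production
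\begin{align*}
\mu_\eta=\partial_t\eta(u)+\partial_x q(u).
\end{align*}
One says that $u$ is a \emph{finite-entropy solution} if all the $\mu_\eta$ are Radon measures on $(0,T)\times\R$, of any sign. This class contains Kruzhkov's entropy solutions. It also contains the solutions that appear in large deviation problems \cite{BBMN} and, for nonconvex fluxes, solutions with nonclassical shocks \cite{LeFloch}.

In Dafermos' theory of $BV$ solutions \cite[Chapter~10]{Dafermos}, a \emph{generalized characteristic} is a Lipschitz curve whose speed lies between the left and right traces of $f'(u)$. Such curves are obtained as Filippov solutions of $\gamma'=f'(u)$, and similar constructions give the shifts of the relative entropy method \cite{LV,CL}. The argument needs traces that are attained uniformly in the normal variable. Without a $BV$ bound, the known traces are attained in an integral sense, which does not control the solution along approximating curves.

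Contreras Hip, Lamy and Marconi \cite[Theorem~1.1]{CLM} overcame this difficulty when $f''\geq\alpha>0$. They showed that, for any finite-entropy solution, each point $(0,x_0)$ is the origin of a Lipschitz curve with speed $f'(u^\pm)$ at almost every time at which the traces $u^\pm$ agree. Their proof rests on a non-crossing property of Lagrangian curves, which comes from convexity. For nonconvex fluxes, the characteristics of \emph{entropy} solutions were described by Bianchini and Marconi \cite{BM}. Lagrangian representations have since been developed for scalar balance laws and for genuinely nonlinear $2\times2$ systems \cite{AMT2,AMT1}, but their curves travel at kinetic speeds rather than at the characteristic speed of the solution. For the isentropic Euler system with adiabatic exponent $3$, Golding \cite{Golding} obtained one-sided uniform traces. To our knowledge, generalized characteristics of finite-entropy solutions were not known to exist for nonconvex fluxes, nor for general genuinely nonlinear $2\times2$ systems.

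Our first result removes the convexity assumption from the theorem of \cite{CLM}.

\begin{theorem}\label{t:scalar}
Let $f\in C^1(\R)$ and let $u$ be a finite-entropy solution of \eqref{eq:scl}. Through any $(t_0,x_0)\in[0,T]\times\R$ there passes a Lipschitz curve $\gamma\colon[0,T]\to\R$ such that
\begin{align*}
\min(a^-(t),a^+(t))\leq\gamma'(t)\leq\max(a^-(t),a^+(t))\qquad\text{for a.e. }t,
\end{align*}
where $a^\pm$ are the strong traces of $f'(u)$ along $\gamma$:
\begin{align*}
\esslim_{y\to0^+}\int_0^T|f'(u(t,\gamma(t)\pm y))-a^\pm(t)|\,dt=0.
\end{align*}
\end{theorem}

The conclusion also carries information at jumps. For instance, it forbids $\gamma$ to run along an undercompressive shock.

Theorem~\ref{t:scalar} is the case $n=1$ of a result on $n\times n$ systems, which we state in Riemann coordinates. Let $K=K_1\times\dots\times K_n$ be a product of nondegenerate compact intervals. We assume that the characteristic speeds satisfy one of the following.
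\begin{itemize}
\item $n=1$, and $\lambda_1=f'$ is continuous on $K$.
\item $n\geq2$ and, on an open box containing $K$, the speeds $\lambda_1<\dots<\lambda_n$ are smooth and form a \emph{rich} system \cite[Chapter~12]{Serre}:
\begin{align}\label{eq:rich}
\partial_l c_{jk}=\partial_k c_{jl}\quad\text{for distinct }j,k,l,\qquad
c_{jk}:=\frac{\partial_k\lambda_j}{\lambda_k-\lambda_j}.
\end{align}
\end{itemize}
Condition \eqref{eq:rich} is empty if $n=2$, and it holds for every strictly hyperbolic system of conservation laws that has Riemann coordinates. The ranges of different speeds may overlap. The space of entropy pairs is
\begin{align*}
\E=\{(\eta,q)\in C^\infty(K)\times C^1(K)\colon \partial_jq=\lambda_j\partial_j\eta\text{ for all }j\}.
\end{align*}
A Borel map $w\colon(0,T)\times\R\to K$ has \emph{finite entropy} if
\begin{align}\label{eq:fe}
\mu_\eta=\partial_t\eta(w)+\partial_xq(w)\quad\text{is a Radon measure for all }(\eta,q)\in\E.
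\end{align}
We do not ask any $\mu_\eta$ to vanish, so measure source terms are allowed. For systems with a uniformly convex entropy, all entropy solutions with values in $K$ satisfy \eqref{eq:fe}, see \cite{Talamini}.

Without nonlinearity $w$ need not have traces, and one has to identify the states that carry the same entropy fluxes. For $v\in K$ and $s\in\R$ let
\begin{align*}
[v]_s=\{z\in K\colon (q-s\eta)(z)=(q-s\eta)(v)\text{ for all }(\eta,q)\in\E\}.
\end{align*}
By Lemma~\ref{l:class} below, this class is either $\{v\}$ or a segment in some coordinate direction $j$ on which $\lambda_j\equiv s$. In particular it is always a single point for genuinely nonlinear systems.

\begin{proposition}\label{p:trace}
Let $w$ have finite entropy and let $\gamma\colon[0,T]\to\R$ be Lipschitz. There are measurable maps $w^\pm=w_\gamma^\pm\colon(0,T)\to K$ such that
\begin{align}\label{eq:trace}
\lim_{r\to0^+}\frac1r\int_0^r\!\int_0^T\dist\big(w(t,\gamma(t)\pm y),[w^\pm(t)]_{\gamma'(t)}\big)\,dt\,dy=0.
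\end{align}
If $n=1$, the limit of averages in $y$ can be replaced by $\esslim_{y\to0^+}$.
\end{proposition}

Trace theorems of this kind are due to Vasseur, Kwon--Vasseur and Panov for scalar laws \cite{Vasseur,KV,Panov}, and to Golding and Talamini for genuinely nonlinear $2\times2$ systems \cite{Golding,Talamini}. Here Proposition~\ref{p:trace} is a tool, and we prove it in the generality that we need.

We call a Lipschitz curve $\gamma\colon[0,T]\to\R$ a (generalized) \emph{$i$-characteristic} if
\begin{align}\label{eq:char}
\min(\lambda_i(w^-_\gamma),\lambda_i(w_\gamma^+))\leq\gamma'\leq\max(\lambda_i(w_\gamma^-),\lambda_i(w_\gamma^+))\qquad\text{a.e. in }(0,T).
\end{align}
The sign of $\lambda_i-s$ is constant on $[v]_s$, so this does not depend on the choice of $w^\pm_\gamma$ in their classes. Our main result is the following.

\begin{theorem}\label{t:main}
Let $w$ have finite entropy, let $i\in\{1,\dots,n\}$, and let $(t_0,x_0)\in[0,T]\times\R$.
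\begin{enumerate}
\item[(i)] There is an $i$-characteristic $\gamma$ with $\gamma(t_0)=x_0$.
\item[(ii)] Uniform limits of $i$-characteristics are $i$-characteristics. So are the minimum and the maximum of two $i$-characteristics.
\item[(iii)] Among the $i$-characteristics through $(t_0,x_0)$ there is a smallest one $\gamma_-$ and a largest one $\gamma_+$. For a.e.\ $t$ they satisfy
\begin{align*}
(t-t_0)\big(\lambda_i(w^-_{\gamma_-})-\gamma_-'\big)\geq0,\qquad
(t-t_0)\big(\gamma_+'-\lambda_i(w^+_{\gamma_+})\big)\geq0.
\end{align*}
\end{enumerate}
\end{theorem}

If $n=1$, then $f'$ is constant on each class. Theorem~\ref{t:scalar} therefore follows from (i) and Proposition~\ref{p:trace}, with $a^\pm=f'(w^\pm)$.

\begin{remark}
Parts (ii) and (iii) add to the statement of \cite{CLM} even for Burgers' equation. In that case (iii) and the Rankine--Hugoniot condition give $u^+\leq u^-$ along $\gamma_\pm$ for a.e.\ $t>t_0$: the extremal forward characteristics run only along entropic shocks. In general, if the Lax inequalities $\lambda_i(w^+)\leq\gamma'\leq\lambda_i(w^-)$ hold along $i$-characteristics, then (iii) gives $\gamma_\pm'=\lambda_i(w_{\gamma_\pm}^\pm)$ for a.e.\ $t<t_0$. This is the basic property of extremal backward characteristics in the $BV$ theory \cite[\S10.3]{Dafermos}.
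\end{remark}

One may ask whether (i) holds for all weak solutions, or for all strictly hyperbolic systems with a convex entropy. It does not, even when traces exist.

\begin{proposition}\label{p:counter}
In each of the following classes there is a bounded weak solution which has strong traces on every Lipschitz curve, in the sense of \eqref{eq:trace} with single points in place of classes, and for which no curve issuing from $(0,0)$ satisfies \eqref{eq:char} on any interval $(0,\tau)$:
\begin{enumerate}
\item[(a)] weak solutions of Burgers' equation;
\item[(b)] solutions conserving every smooth entropy of a certain strictly hyperbolic $3\times3$ system with a uniformly convex entropy, with $i=2$.
\end{enumerate}
\end{proposition}

In two space dimensions existence fails already for scalar $BV$ solutions, see Remark~\ref{r:multid}.

The proof of Theorem~\ref{t:main} uses neither a Lagrangian representation nor a kinetic formulation. We take from \cite{CLM} the idea of reading the speed of a curve from the signs of the entropy fluxes across it. Approximate characteristics are obtained as integral curves of the fields $(\rho(w),m(w))$, where $(\rho,m)$ is a positive entropy pair of Lax type, so that $m/\rho$ is close to $\lambda_i$. The main point is the passage to the limit, because we have no information on the convergence of the traces. We show that whenever $s\neq\lambda_i(v)$ there is an entropy pair with
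\begin{align*}
q-\lambda_i\eta<0\ \text{ on }K,\qquad q(v)-s\eta(v)>0.
\end{align*}
If the limit curve had speed $s$ and right trace $v$, this entropy would flow from both sides into the thin region between the limit curve and an approximating curve on its right. The entropy production in that region tends to zero, so it cannot absorb this inflow.

Section~\ref{s:main} derives Theorem~\ref{t:main} from Proposition~\ref{p:trace}, which is proved in Section~\ref{s:trace}. The counterexamples are in Section~\ref{s:counter}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We give $\E$ the supremum norm and fix a countable dense subset $\E_0$. Constant pairs belong to $\E$. The \emph{$j$-axis} through $v\in K$ is the set $\{z\in K\colon z_k=v_k\text{ for all }k\neq j\}$.

We use the classical solution of the Goursat problem for rich systems \cite[\S9.3 and Chapter~12]{Serre}, which is trivial for $n=1$: \emph{given $v\in K$ and $g_j\in C^\infty(K_j)$ with $g_j(v_j)=0$, $j=1,\dots,n$, there is exactly one $(\eta,q)\in\E$ such that $q(v)=0$ and, for every $j$, $\eta(z)=g_j(z_j)$ on the $j$-axis through $v$.} When $v$ and $j$ are fixed, we write $(\eta_g,q_g)$ for the solution with $g_j=g$ and $g_k=0$ for $k\neq j$.

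The first three lemmas concern entropies only. The pairs in (b) below are one-sided versions of Lax's entropies \cite{Lax}. One-sided entropies are familiar from compensated compactness \cite{Serre,PT}.

\begin{lemma}\label{l:lax}
Let $j\in\{1,\dots,n\}$.
\begin{enumerate}
\item[(a)] For all $z\in K$ we have $|\eta_g(z)|+|q_g(z)|\leq C\big|\int_{v_j}^{z_j}|g'|\big|$, with $C$ independent of $g$.
\item[(b)] For any $\xi\in K_j$, $\delta>0$ and sign $\pm$, there is $(\rho,m)\in\E$ with
\begin{align*}
\rho>0\text{ on }\{\pm(z_j-\xi)>0\},\quad\rho=0\text{ elsewhere},\quad|m-\lambda_j\rho|\leq\delta\rho.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
By uniqueness for the system obtained by freezing $z_j=v_j$, both $\eta_g$ and $q_g$ vanish on $\{z_j=v_j\}$. By \eqref{eq:rich} there is a smooth function $N>0$, equal to $1$ on the $j$-axis through $v$, with $\partial_kN=c_{jk}N$ for all $k\neq j$. We claim that
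\begin{align}\label{eq:gronwall}
|\partial_j\eta_g(z)-N(z)g'(z_j)|\leq C\Big|\int_{v_j}^{z_j}|g'|\Big|.
\end{align}
This is trivial if $n=1$. Otherwise set $p_k=\partial_k\eta_g$. The symmetry of the second derivatives of $q_g$ gives
\begin{align*}
\partial_jp_k=\partial_kp_j=c_{jk}p_j+c_{kj}p_k\qquad(k\neq j).
\end{align*}
Let $I(\xi)=|\int_{v_j}^\xi\sup_{\{z_j=\zeta\}}|p_j|\,d\zeta|$. Read as an equation for $p_k$, which vanishes on $\{z_j=v_j\}$, this identity gives $|p_k(z)|\leq CI(z_j)$. It can also be written $\partial_k(p_j/N)=c_{kj}p_k/N$. Integrating from the $j$-axis at fixed $z_j$, we get $|p_j-Ng'(z_j)|\leq CI(z_j)$. Hence $|I'|\leq C|g'|+CI$, and Gronwall's lemma yields \eqref{eq:gronwall}. Part (a) follows by integrating $\partial_j\eta_g$ and $\partial_jq_g=\lambda_j\partial_j\eta_g$ in $z_j$.

We prove (b) for the sign $+$, the other case being symmetric. Choose $v$ with $v_j=\xi$, and let $(\rho,m)=(\eta_g,q_g)$ with
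\begin{align*}
g(\zeta)=\exp\Big(k(\zeta-\xi)-\frac1{\zeta-\xi}\Big)\ \text{ for }\zeta>\xi,\qquad g(\zeta)=0\ \text{ for }\zeta\leq\xi.
\end{align*}
The pair vanishes for $z_j\leq\xi$ by (a). Since $g'\geq kg$, for large $k$ the estimate \eqref{eq:gronwall} gives $\frac12Ng'\leq\partial_j\rho\leq2Ng'$. Thus $\rho(z)\geq g(z_j)/C$, with $C$ independent of $k$. Let $z^\zeta$ be the point $z$ with $z_j$ replaced by $\zeta$, and let $\omega$ be the modulus of continuity of $\lambda_j$. Splitting the following integral at $z_j-h$, we find
\begin{align*}
|(m-\lambda_j\rho)(z)|&=\Big|\int_\xi^{z_j}(\lambda_j(z^\zeta)-\lambda_j(z))\,\partial_j\rho(z^\zeta)\,d\zeta\Big|\\
&\leq C(\omega(h)+e^{-kh})\,g(z_j).
\end{align*}
It remains to take $h=k^{-1/2}$ and $k$ large.
\end{proof}

\begin{lemma}\label{l:class}
Let $z\neq v$. Then $z\in[v]_s$ if and only if $z$ and $v$ differ in exactly one coordinate $j$ and $\lambda_j\equiv s$ on the segment joining them. In particular, for each $i$, the sign ($+$, $-$ or $0$) of $\lambda_i-s$ is constant on $[v]_s$.
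\end{lemma}

\begin{proof}
Let $z\in[v]_s$ and $z_j\neq v_j$. Lemma~\ref{l:lax}(b) with $\xi=v_j$ gives a pair that vanishes at $v$ and has $\rho(z)>0$. Then $m(z)=s\rho(z)$, so $|\lambda_j(z)-s|\leq\delta$. As $\delta$ is arbitrary, $\lambda_j(z)=s$, and this can hold for only one $j$. Testing with $(\eta_g,q_g)$ gives $\int(\lambda_j-s)g'=0$ along the segment for every $g$, so $\lambda_j\equiv s$ there. The converse follows from $\partial_j(q-s\eta)=(\lambda_j-s)\partial_j\eta$. On such a segment, $\lambda_i-s$ has the sign of $i-j$.
\end{proof}

The next lemma is what replaces convexity.

\begin{lemma}\label{l:sep}
If $v\in K$ and $s\neq\lambda_i(v)$, there is $(\eta,q)\in\E_0$ such that
\begin{align*}
q-\lambda_i\eta<0\ \text{ on }K\qquad\text{and}\qquad q(v)-s\eta(v)>0.
\end{align*}
\end{lemma}

\begin{proof}
The functionals $(\eta,q)\mapsto\int(q-\lambda_i\eta)\,d\pi$, where $\pi$ is a probability measure on $K$, form a convex weak-$*$ compact subset of $\E^*$. Suppose that $(\eta,q)\mapsto(q-s\eta)(v)$ is not one of them. By the Hahn--Banach theorem, some pair then satisfies $\max_K(q-\lambda_i\eta)<(q-s\eta)(v)$. We conclude by adding a constant to $q$ and approximating by elements of $\E_0$.

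It is therefore enough to show that $s=\lambda_i(v)$ whenever a probability measure $\pi$ satisfies
\begin{align}\label{eq:pi}
\int_K(q-\lambda_i\eta)\,d\pi=(q-s\eta)(v)\qquad\text{for all }(\eta,q)\in\E.
\end{align}
For $j\neq i$, insert the two pairs of Lemma~\ref{l:lax}(b) with $\xi=v_j$ and $\delta<\min_K|\lambda_j-\lambda_i|$. The right-hand side is zero. The integrand has a strict sign on $\{\pm(z_j-v_j)>0\}$ and vanishes elsewhere. Hence $\pi$ is carried by the $i$-axis through $v$.

Identify this axis with $K_i$, and let $\alpha$ be the restriction of $\lambda_i$ to it. Inserting $(\eta_g,q_g)$ in \eqref{eq:pi}, we obtain
\begin{align*}
\int_{K_i}\int_{v_i}^\zeta(\alpha(\xi)-\alpha(\zeta))\,g'(\xi)\,d\xi\,d\pi(\zeta)=0.
\end{align*}
Set $P(\xi)=\pi((\xi,\infty))$. Since $g'$ is arbitrary,
\begin{align*}
\alpha(\xi)P(\xi)=\int_{(\xi,\infty)}\alpha\,d\pi
\end{align*}
for a.e.\ $\xi>v_i$, and then for all $\xi\geq v_i$ in $K_i$ by right continuity. On the interval $\{\xi\geq v_i\colon P(\xi)>0\}$, this identity shows that the continuous function $\alpha$ is locally $BV$. Differentiating it gives $P\,d\alpha+\alpha\,dP=\alpha\,dP$, so $\alpha$ is constant on that interval. By continuity, $\alpha=\alpha(v_i)$ on $\supp\pi\cap[v_i,\infty)$. The same argument applies to the left of $v_i$. Finally, the pair $(1,0)$ in \eqref{eq:pi} gives $s=\int\lambda_i\,d\pi=\lambda_i(v)$.
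\end{proof}

We now recall some standard facts on normal traces of divergence-measure fields \cite{CF}. Let $\gamma$ be Lipschitz and $(\eta,q)\in\E$. In the coordinates $(t,y)$, $y=x-\gamma(t)$, the field
\begin{align}\label{eq:flat}
(\eta,\ q-\gamma'(t)\eta)\big(w(t,\gamma(t)+y)\big)
\end{align}
has as its divergence the image of $\mu_\eta$. Its second component, integrated against any $\phi\in C_c^1(0,T)$, is thus locally $BV$ in $y$. So this component has weak-$*$ limits $F^\pm_\gamma(\eta)\in L^\infty(0,T)$ as $y\to0^\pm$ outside a null set. By separability the null set can be chosen independent of the pair. With $\Omega^\pm=\{\pm(x-\gamma(t))>0\}$ we have
\begin{align}\label{eq:green}
\int_{\Omega^\pm}\!\big(\eta(w)\partial_t\psi+q(w)\partial_x\psi\big)+\int_{\Omega^\pm}\!\psi\,d\mu_\eta
=\mp\int_0^T\! F_\gamma^\pm(\eta)\,\psi(t,\gamma(t))\,dt
\end{align}
for Lipschitz $\psi$ with compact support in $(0,T)\times\R$. Writing $\mathsf p(t,x)=t$, it follows that
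\begin{align}\label{eq:jump}
\pr\big(\mu_\eta\lfloor\{x=\gamma(t)\}\big)=\big(F_\gamma^+(\eta)-F_\gamma^-(\eta)\big)\,dt.
\end{align}
If $\tilde\gamma$ is a second Lipschitz curve and
\begin{align}\label{eq:M}
M(t)=\int_{\gamma(t)}^{\max(\gamma(t),\tilde\gamma(t))}\eta(w(t,x))\,dx,
\end{align}
then in $\mathcal D'(0,T)$
\begin{align}\label{eq:balance}
M'=\mathbf 1_{\tilde\gamma>\gamma}\big(F^+_\gamma(\eta)-F^-_{\tilde\gamma}(\eta)\big)+\pr\big(\mu_\eta\lfloor\{\gamma<x<\tilde\gamma\}\big).
\end{align}
To see this, test $\mu_\eta$ with $\phi(t)\,h(\frac{x-\gamma(t)}\e)\,h(\frac{\tilde\gamma(t)-x}\e)$, where $h(y)=\min(y_+,1)$, and use that $|\{0<\tilde\gamma-\gamma<2\e\}|\to0$.

In the rest of this section we use Proposition~\ref{p:trace}. It gives the flux formula
\begin{align}\label{eq:flux}
F_\gamma^\pm(\eta)=(q-\gamma'\eta)(w_\gamma^\pm)\qquad\text{a.e. in }(0,T).
\end{align}
Almost everywhere on $\{\gamma=\tilde\gamma\}$ we have $\gamma'=\tilde\gamma'$, hence $F_\gamma^\pm=F_{\tilde\gamma}^\pm$ by the definition of these limits. Therefore
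\begin{align}\label{eq:local}
\tilde\gamma'=\gamma'\quad\text{and}\quad w^\pm_{\tilde\gamma}\in[w^\pm_\gamma]_{\gamma'}\qquad\text{a.e. on }\{\gamma=\tilde\gamma\}.
\end{align}
We also note that $w(t,-x)$ and $w(T-t,x)$ have finite entropy for the speeds $-\lambda_j$, relabelled in increasing order. This allows us to exchange left and right, or past and future.

Fix $i$. For $\delta\geq0$, let $S_\delta$ be the compact set of all $(v^-,v^+,s)\in K\times K\times\R$ such that $s$ is within distance $\delta$ of the interval with endpoints $\lambda_i(v^\pm)$. We call a Lipschitz curve \emph{$\delta$-approximate} if $(w^-_\gamma,w^+_\gamma,\gamma')\in S_\delta$ a.e., for some choice of its traces. Its Lipschitz constant is then at most $\max|\lambda_i|+\delta$.

\begin{lemma}\label{l:approx}
For every $\delta>0$ there is a $\delta$-approximate curve through $(t_0,x_0)$.
\end{lemma}

\begin{proof}
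Take $\xi_1<\xi_2$ in $K_i$, and add the pairs of Lemma~\ref{l:lax}(b) that are positive on $\{z_i>\xi_1\}$ and on $\{z_i<\xi_2\}$. This gives $(\rho,m)\in\E$ with $\rho>0$ and $|m/\rho-\lambda_i|\leq\delta$ on $K$.

We regularize the velocity $m/\rho$ in the usual way for continuity equations \cite[\S8.1]{AGS}. Let $\kappa$ be a smooth compactly supported probability density, and set
\begin{align*}
(\rho_\e,m_\e)(t,x)=\int(\rho,m)(w(t,x+\e y))\,\kappa(y)\,dy.
\end{align*}
The function $m_\e/\rho_\e$ is measurable in $t$, Lipschitz in $x$ uniformly in $t$, and bounded independently of $\e$. Let $\gamma_\e$ solve $\gamma_\e'=(m_\e/\rho_\e)(t,\gamma_\e)$ on $[0,T]$ with $\gamma_\e(t_0)=x_0$. Then $\psi_\e(t,x)=\int_{-\infty}^{(x-\gamma_\e(t))/\e}\kappa$ satisfies
\begin{align*}
\int_\R\big(\rho(w)\partial_t\psi_\e+m(w)\partial_x\psi_\e\big)\,dx=0\qquad\text{for a.e. }t.
\end{align*}
Along a sequence $\e\to0$, the curves $\gamma_\e$ converge uniformly to a Lipschitz curve $\gamma$, and $\theta_\e(t)=\psi_\e(t,\gamma(t))$ converges weakly-$*$ to some $\theta$ with values in $[0,1]$.

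Let $\phi\in C_c^1(0,T)$. Add \eqref{eq:green} for $\phi\psi_\e$ on $\Omega^-$ and for $\phi(\psi_\e-1)$ on $\Omega^+$. With $\zeta_\e=\psi_\e-\mathbf 1_{\Omega^+}$, this gives
\begin{align*}
\int_0^T\!\phi\,\big(\theta_\e F^-_\gamma(\rho)+(1-\theta_\e)F^+_\gamma(\rho)\big)\,dt
=\iint\rho(w)\phi'\zeta_\e+\int_{\Omega^-\cup\Omega^+}\!\phi\,\zeta_\e\,d\mu_\rho.
\end{align*}
The functions $\zeta_\e$ are uniformly bounded, vanish outside a fixed bounded set, and tend to $0$ at every point of $\Omega^-\cup\Omega^+$. Hence $\theta F^-_\gamma(\rho)+(1-\theta)F^+_\gamma(\rho)=0$, and so $F^-_\gamma(\rho)F^+_\gamma(\rho)\leq0$ a.e. By \eqref{eq:flux}, $\gamma'$ lies between the two values $(m/\rho)(w_\gamma^\pm)$.
\end{proof}

\begin{lemma}\label{l:inflow}
Let $(\eta,q)\in\E$ satisfy $q-\lambda_i\eta<0$ on $K$. There are $\delta>0$ and a Radon measure $\sigma\geq0$ on $(0,T)\times\R$ such that, for every Lipschitz curve $\gamma$ and every $\delta$-approximate curve $\tilde\gamma$, the function \eqref{eq:M} satisfies
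\begin{align}\label{eq:inflow}
M'\geq\mathbf 1_{\tilde\gamma>\gamma}F^+_\gamma(\eta)-\pr\big(\sigma\lfloor\{\gamma<x\leq\tilde\gamma\}\big).
\end{align}
\end{lemma}

\begin{proof}
Enumerate $\E_0=\{(\eta_l,q_l)\}_{l\geq1}$ and set
\begin{align*}
J_k(v^-,v^+,s)=\sum_{l\leq k}\big|(q_l-s\eta_l)(v^+)-(q_l-s\eta_l)(v^-)\big|.
\end{align*}
The compact sets $\{(v^-,v^+,s)\in S_{1/k}\colon(q-s\eta)(v^-)\geq kJ_k\}$ decrease with $k$. A point in their intersection would belong to $S_0$ and satisfy $v^+\in[v^-]_s$ and $(q-s\eta)(v^-)\geq0$. By Lemma~\ref{l:class} the first two conditions force $s=\lambda_i(v^-)$, which contradicts the third.

So one of these sets is empty, that is, $(q-s\eta)(v^-)<kJ_k$ on $S_{1/k}$ for some $k$. With $\delta=1/k$, formula \eqref{eq:flux} gives
\begin{align*}
F^-_{\tilde\gamma}(\eta)\leq k\sum_{l\leq k}\big|F^+_{\tilde\gamma}(\eta_l)-F^-_{\tilde\gamma}(\eta_l)\big|.
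\end{align*}
Now \eqref{eq:inflow} follows from \eqref{eq:balance} and \eqref{eq:jump}, with $\sigma=|\mu_\eta|+k\sum_{l\leq k}|\mu_{\eta_l}|$.
\end{proof}

Note that the error term in \eqref{eq:inflow} does not involve the graph of $\gamma$ itself.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: limits.} Let $\gamma_k$ be $\delta_k$-approximate, with $\delta_k\to0$ and $\gamma_k\to\gamma$ uniformly. We show that $\gamma$ is an $i$-characteristic. Along a subsequence, $\mathbf 1_{\pm(\gamma_k-\gamma)>0}$ converges weakly-$*$ to some $\theta^\pm\geq0$.

Let $(\eta,q)\in\E_0$ satisfy $q-\lambda_i\eta<0$, and apply \eqref{eq:inflow} with $\tilde\gamma=\gamma_k$. The functions $M$ tend to zero uniformly. The last term tends to zero locally in total variation, because the strips $\{0<x-\gamma(t)\leq r\}$ decrease to the empty set as $r\to0$. Hence $\theta^+F^+_\gamma(\eta)\leq0$ a.e. Since $\E_0$ is countable, \eqref{eq:flux} and Lemma~\ref{l:sep} imply that $\theta^+=0$ a.e.\ on $\{\gamma'\neq\lambda_i(w_\gamma^+)\}$. By symmetry, $\theta^-=0$ a.e.\ on $\{\gamma'\neq\lambda_i(w_\gamma^-)\}$. In particular $\theta^++\theta^-=0$ a.e.\ on the set $B$ where \eqref{eq:char} fails.

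On the other hand, for $t\in B$ the function $\lambda_i-\gamma'(t)$ has one strict sign on the compact set $[w_\gamma^-(t)]_{\gamma'(t)}\cup[w_\gamma^+(t)]_{\gamma'(t)}$. By \eqref{eq:local} and $\delta_k\to0$, for a.e.\ $t\in B$ we must have $\gamma_k(t)\neq\gamma(t)$ for all large $k$. So $\theta^++\theta^-=1$ a.e.\ on $B$, and $B$ is negligible.

\medskip\noindent
\emph{Step 2: existence and extremal curves.} Part (i) follows from Lemma~\ref{l:approx}, the Arzel\`a--Ascoli theorem and Step~1. Part (ii) follows from Step~1 with $\delta_k=0$ and from \eqref{eq:local}. The $i$-characteristics through $(t_0,x_0)$ thus form a nonempty compact subset of $C([0,T])$ which is stable under minima and maxima. Minimizing and maximizing $\int_0^T\gamma$ over this set gives $\gamma_-$ and $\gamma_+$.

\medskip\noindent
\emph{Step 3: the inequalities in (iii).} By symmetry it is enough to show that $\gamma=\gamma_+$ satisfies $\lambda_i(w^+_\gamma)\leq\gamma'$ for a.e.\ $t>t_0$. Suppose not. By Lemma~\ref{l:sep} there is $(\eta,q)\in\E_0$ with $q-\lambda_i\eta<0$ such that
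\begin{align*}
B=\{t>t_0\colon\lambda_i(w_\gamma^+)>\gamma',\ (q-\gamma'\eta)(w^+_\gamma)>0\}
\end{align*}
has positive measure. For $t\in B$ and $z\in[w_\gamma^+(t)]_{\gamma'(t)}$ we have $\lambda_i(z)>\gamma'(t)$ and
\begin{align*}
(\lambda_i(z)-\gamma')\eta(z)=(q-\gamma'\eta)(z)-(q-\lambda_i\eta)(z)>0,
\end{align*}
so $\eta(z)>0$. By \eqref{eq:trace} there is then a sequence $r_k\to0^+$ such that, for a.e.\ $t\in B$,
\begin{align}\label{eq:start}
\int_0^{r_k}\eta(w(t,\gamma(t)+y))\,dy>0\qquad\text{for all large }k.
\end{align}
Since $t\mapsto\int\eta(w)\zeta\,dx$ is locally $BV$ for each $\zeta\in C_c^1(\R)$, there is a set $G\subset(0,T)$ of full measure such that the restriction of $t\mapsto\eta(w(t,\cdot))$ to $G$ is weakly-$*$ continuous.

Let $\sigma$ be given by Lemma~\ref{l:inflow}, and let $\sigma_l=\pr(\sigma\lfloor\{0<x-\gamma(t)\leq1/l\})$. These measures decrease to zero, so their Lebesgue densities decrease to zero a.e. By Lebesgue's differentiation theorem we can find $t_1\in B\cap G$ satisfying \eqref{eq:start}, an integer $l$ and $c,\tau>0$ such that
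\begin{align*}
\int_{t_1}^tF^+_\gamma(\eta)-\sigma_l([t_1,t])\geq c(t-t_1)\qquad\text{for }t_1\leq t\leq t_1+\tau<T.
\end{align*}
Let $\gamma_k$ be an $i$-characteristic through $(t_1,\gamma(t_1)+r_k)$. After reducing $\tau$, we have $\gamma_k-\gamma\leq1/l$ on $[t_1,t_1+\tau]$ for all large $k$. Integrate \eqref{eq:inflow} with $\tilde\gamma=\gamma_k$, starting from $t_1\in G$, where $M(t_1)>0$. As long as $\gamma_k$ has not met $\gamma$, we obtain for a.e.\ $t$
\begin{align*}
\|\eta\|_\infty(\gamma_k(t)-\gamma(t))\geq M(t)\geq c(t-t_1).
\end{align*}
By continuity the two curves cannot meet in $[t_1,t_1+\tau]$, and the bound on $\gamma_k-\gamma$ holds on this whole interval.

A subsequence of $\gamma_k$ therefore converges to an $i$-characteristic $\tilde\gamma$ with $\tilde\gamma(t_1)=\gamma(t_1)$ and $\tilde\gamma(t_1+\tau)>\gamma(t_1+\tau)$. The curve equal to $\gamma$ before $t_1$ and to $\tilde\gamma$ after $t_1$ is an $i$-characteristic through $(t_0,x_0)$. This contradicts the maximality of $\gamma$.
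\end{proof}

\section{Proof of the Trace Formula}\label{s:trace}

This section proves Proposition~\ref{p:trace}. From Section~\ref{s:main} it uses only the Goursat problem, Lemmas~\ref{l:lax}--\ref{l:sep} and the existence of the weak limits $F^\pm_\gamma$. By symmetry we only treat the right trace.

We call \emph{field} a bounded pair $(\rho,m)$ of functions on $(0,T)\times(0,\infty)$ whose divergence $\mu_\rho=\partial_t\rho+\partial_ym$ is a measure, finite on $I\times(0,\delta]$ for all compact intervals $I\subset(0,T)$ and all $\delta>0$. Its flux $F_\rho$ is the essential weak-$*$ limit of $m(\cdot,y)$ as $y\to0^+$. The field is \emph{nonnegative} if $|m|\leq L\rho$ for some $L>0$.

We regularize fields by
\begin{align*}
(\rho^h,m^h)(t,y)=\iint(\rho,m)(t+ht',y+hy')\,\kappa(t',y')\,dt'dy',
\end{align*}
where $\kappa\in C_c^\infty((0,1)^2)$ is a probability density. For small $h$ these functions are smooth on $I\times[0,\infty)$. As $h\to0$ they converge boundedly and in $L^1(I\times(0,\delta))$, the boundary values $m^h(\cdot,0)$ converge weakly-$*$ to $F_\rho$, and
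\begin{align*}
\limsup_{h\to0}\int_I\int_0^\delta|\partial_t\rho^h+\partial_ym^h|\,dy\,dt\leq|\mu_\rho|(I\times(0,\delta]).
\end{align*}
In the next two proofs, $\chi(y)$ is a smooth function with values in $[0,1]$, equal to $1$ for $y\leq\delta/2$ and to $0$ for $y\geq\delta$. Both proofs use test functions built from the mass coordinate $\int_0^y\rho$.

\begin{lemma}\label{l:disjoint}
If two nonnegative fields $(\rho_1,m_1)$, $(\rho_2,m_2)$ satisfy $\rho_1\rho_2=0$ a.e., then $F_{\rho_1}F_{\rho_2}=0$ a.e.
\end{lemma}

\begin{proof}
\emph{Step 1: an estimate for smooth fields.} Consider two smooth nonnegative fields vanishing for $y\geq\delta$, with divergences $S_1,S_2$, and do not assume $\rho_1\rho_2=0$. Set $\rho=\rho_1+\rho_2$, $D=\rho_1m_2-\rho_2m_1$, and for $\e>0$
\begin{align}\label{eq:Theta}
\Theta(t,y)=\frac1\e\int_y^\infty\rho_2(t,y')\exp\Big(-\frac1\e\int_y^{y'}\rho(t,\cdot)\Big)\,dy'\in[0,1].
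\end{align}
Then $\e\partial_y\Theta=\rho_1\Theta-\rho_2(1-\Theta)$. With $R=\e\partial_t\Theta+m_1\Theta-m_2(1-\Theta)$ we compute
\begin{align*}
&\e(\rho_1\partial_t\Theta+m_1\partial_y\Theta)=\rho_1R+(1-\Theta)D,\\
&\e(\rho_2\partial_t\Theta+m_2\partial_y\Theta)=\rho_2R+\Theta D,\\
&\partial_yR=\Theta S_1-(1-\Theta)S_2+(\rho R+D)/\e.
\end{align*}
Let $Q=\Theta|S_1|+(1-\Theta)|S_2|+|D|/\e$. The third identity gives $\partial_y|R|\geq\rho|R|/\e-Q$. Since $R=0$ for $y\geq\delta$, it follows that $\e^{-1}\int\rho|R|\,dy\leq\int Q\,dy$. By the first two identities, the absolute values of the divergences of $\Theta(\rho_1,m_1)$ and $(1-\Theta)(\rho_2,m_2)$ add up to at most $Q+\rho|R|/\e$. Hence, for $C^1$ functions $\phi_1,\phi_2$ supported in $I$ with $|\phi_l|\leq1$,
\begin{align}\label{eq:smooth}
&\int_I\big(\phi_1m_1\Theta+\phi_2m_2(1-\Theta)\big)(t,0)\,dt\\
&\qquad+\iint\big(\phi_1'\rho_1\Theta+\phi_2'\rho_2(1-\Theta)\big)\leq2\int_I\int_0^\infty Q.\nonumber
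\end{align}

\noindent\emph{Step 2: removing the regularization.} Now take the fields of the lemma, and let $\sigma=|\mu_{\rho_1}|+|\mu_{\rho_2}|$. Multiply both fields by $\chi$, keeping the same names. The fluxes are unchanged. Each divergence becomes $\chi$ times the old one, plus a bounded function $g_l$ which vanishes a.e.\ on $\{\rho_l=0\}$.

Apply \eqref{eq:smooth} to the regularized fields and let $h\to0$ at fixed $\e$. Then $D^h\to0$ in $L^1$, because $\rho_1\rho_2=0$. Also $\sup_y|\Theta^h-\Theta|\to0$ in $L^1(I)$, where $\Theta$ is still defined by \eqref{eq:Theta}. So \eqref{eq:smooth} holds with $F_{\rho_l}$ in place of $m_l(\cdot,0)$, and with right-hand side
\begin{align*}
2\sigma(I\times(0,\delta])+2\int_I\int_0^\delta\big(\Theta|g_1|+(1-\Theta)|g_2|\big).
\end{align*}

\noindent\emph{Step 3: the limit $\e\to0$.} For a.e.\ $t$, the map $y\mapsto\int_0^y\rho$ sends $\rho\,dy$ to Lebesgue measure on an interval, and it is injective outside a $\rho\,dy$-null set. It therefore sends $\rho_l\,dy$ to $\beta_l(a)\,da$, where $\beta_1,\beta_2$ are indicator functions of disjoint sets. Thus, as $\e\to0$,
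\begin{align*}
&\int\rho_1\Theta\,dy=\int\!\int_0^\infty\beta_1(a)\beta_2(a+\e b)e^{-b}\,db\,da\to\int\beta_1\beta_2=0,\\
&\int\rho_2(1-\Theta)\,dy=\int\rho_1\Theta\,dy+\e\Theta(t,0)\to0.
\end{align*}
So $\Theta\to0$ in measure on $\{\rho_1>0\}$ and $\Theta\to1$ in measure on $\{\rho_2>0\}$. The terms containing $\phi_l'$ or $g_l$ therefore tend to zero. Let $\theta$ be a weak-$*$ limit point of $\Theta(\cdot,0)$. Taking the supremum over $\phi_1,\phi_2$, we get
\begin{align*}
\int_I\min(|F_{\rho_1}|,|F_{\rho_2}|)\leq\int_I\big(\theta|F_{\rho_1}|+(1-\theta)|F_{\rho_2}|\big)\leq2\sigma(I\times(0,\delta]).
\end{align*}
We conclude by letting $\delta\to0$.
\end{proof}

\begin{lemma}\label{l:vanish}
Let $(\rho,m)$ be a nonnegative field, and let $(\eta,q)$ be a field with $q\rho\leq m\eta$ a.e. Then every weak-$*$ limit point $\bar\rho$ of $\frac1r\int_0^r\rho(\cdot,y)\,dy$, as $r\to0$, vanishes a.e.\ on $E=\{F_\rho=0,\ F_\eta>0\}$.
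\end{lemma}

\begin{proof}
Set $H=\frac1r\int_0^y\rho$, $G=\frac1r\int_0^y\eta$, and
\begin{align*}
&\Psi=\chi e^{-H}\arctan G,&&W=\chi e^{-H}/(1+G^2),\\
&Y_r(t)=\frac1r\int\rho\Psi\,dy,&&Z_r(t)=\frac1r\int\rho W\,dy.
\end{align*}
Since $\int\rho e^{-H}dy\leq r$, we have $|Y_r|\leq2$ and $0\leq Z_r\leq1$. For smooth fields with divergences $S_\rho,S_\eta$,
\begin{align*}
&r(\rho\partial_tH+m\partial_yH)=\rho\Big(m(t,0)+\int_0^yS_\rho\Big),\\
&r(\rho\partial_tG+m\partial_yG)=\rho\Big(q(t,0)+\int_0^yS_\eta\Big)+m\eta-q\rho.
\end{align*}
As $\Psi(t,0)=0$, we have $rY_r'=\int(S_\rho\Psi+\rho\partial_t\Psi+m\partial_y\Psi)\,dy$. Therefore
\begin{align*}
rY_r'\geq{}&q(t,0)Z_r-m(t,0)Y_r+\frac1r\int W(m\eta-q\rho)\,dy\\
&-4\int_0^\delta(|S_\rho|+|S_\eta|)\,dy-2L\|\chi'\|_\infty r.
\end{align*}
Apply this to the regularized fields and let $h\to0$ at fixed $r$. The functions $Y_r,Z_r$ converge strongly, and the limit of the third term on the right is nonnegative.

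Next let $r\to0$ along the sequence defining $\bar\rho$, extracting weak-$*$ limits $Y,Z$ of $Y_r,Z_r$. With $\sigma=|\mu_\rho|+|\mu_\eta|$, we obtain the inequality between measures
\begin{align*}
F_\eta Z-F_\rho Y\leq4\,\pr\big(\sigma\lfloor\{0<y\leq\delta\}\big).
\end{align*}
For $y\leq r\leq\delta/2$ we have $W\geq c$, where $c>0$ depends only on $\|\rho\|_\infty$ and $\|\eta\|_\infty$. Hence $Z\geq c\bar\rho$, and $c\int_{E\cap I}F_\eta\bar\rho\leq4\sigma(I\times(0,\delta])$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trace}]
Every sequence $r_k\to0^+$ has a subsequence along which the probability measures $\frac1{r_k}\int_0^{r_k}\delta_{w(t,\gamma(t)+y)}\,dy$ converge to a Young measure $(\nu_t)$ on $K$. Define $\ell_t\in\E^*$ by
\begin{align*}
\ell_t(\eta,q)=\int_K(q-\gamma'(t)\eta)\,d\nu_t.
\end{align*}
For each pair, this equals $F^+_\gamma(\eta)(t)$ for a.e.\ $t$. By separability, $\ell_t$ is independent of the sequence, up to a null set of times. We apply the two lemmas to the fields \eqref{eq:flat}.

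\medskip\noindent
\emph{Step 1: $\ell_t$ is the flux of a single state.} Let $\E_j^\pm(\xi)$ be the space of pairs whose closed support is contained in $\{\pm(z_j-\xi)>0\}$. If $(\eta,q)$ is such a pair and $(\rho,m)$ is a corresponding pair from Lemma~\ref{l:lax}(b), then $|\eta|+|q|\leq A\rho$ for some $A$. So $(\eta,q)$ is the difference of $(2A\rho+\eta,2Am+q)$ and $(2A\rho,2Am)$. Both of these pairs give nonnegative fields, and both vanish outside $\{\pm(z_j-\xi)>0\}$.

By Lemma~\ref{l:disjoint} and separability, the following then holds for a.e.\ $t$: for each $j$ and each $\xi\in K_j\cap\mathbb Q$, the functional $\ell_t$ vanishes on $\E_j^+(\xi)$ or on $\E_j^-(\xi)$. Define the measurable function
\begin{align*}
w_j^+(t)=\inf\big(\{\xi\in K_j\cap\mathbb Q\colon\ell_t=0\text{ on }\E_j^+(\xi)\}\cup\{\max K_j\}\big).
\end{align*}
Fix such a $t$, and write $v=w^+(t)$ and $s=\gamma'(t)$. Because supports are compact, $\ell_t$ vanishes on both $\E_j^+(v_j)$ and $\E_j^-(v_j)$.

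By uniqueness in the Goursat problem, any pair is the sum of the constant pair $(\eta(v),q(v))$ and of $n$ pairs $(\eta_g,q_g)$, one for each $j$. Each $g$ is a limit, for the norm $\|g'\|_{L^1}$, of sums $g^++g^-$ of smooth functions supported in $\{\zeta\in K_j\colon\pm(\zeta-v_j)>0\}$. By Lemma~\ref{l:lax}(a), $(\eta_g,q_g)$ lies in the closure of $\E_j^+(v_j)+\E_j^-(v_j)$. Therefore
\begin{align}\label{eq:state}
\int_K(q-s\eta)\,d\nu_t=(q-s\eta)(v)\qquad\text{for all }(\eta,q)\in\E.
\end{align}

\noindent\emph{Step 2: $\nu_t$ is carried by an axis through $v$.} Take an index $j$, a pair $(\eta,q)\in\E_0$ with $q-\lambda_j\eta<0$, a rational $\xi\in K_j$ and a sign. Choose $(\rho,m)$ in Lemma~\ref{l:lax}(b) with $\delta$ so small that $q\rho\leq m\eta$ on $K$. The fields \eqref{eq:flat} satisfy the same inequality. Lemma~\ref{l:vanish} and \eqref{eq:state} show that, for a.e.\ $t$,
\begin{align*}
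\rho(v)=0\ \text{ and }\ (q-s\eta)(v)>0\quad\Longrightarrow\quad\int\rho\,d\nu_t=0.
\end{align*}
There are countably many choices, so for a.e.\ $t$ this holds for all of them. If $s\neq\lambda_j(v)$, we choose $(\eta,q)$ by Lemma~\ref{l:sep} and let $\xi$ tend to $v_j$ from either side. This gives $z_j=v_j$ for $\nu_t$-a.e.\ $z$. The claim follows, since $s=\lambda_j(v)$ for at most one $j$.

\medskip\noindent
\emph{Step 3: conclusion.} Let $\nu_t$ be carried by the $j$-axis through $v$, and let $\alpha$ be the restriction of $\lambda_j$ to this axis. Inserting $(\eta_g,q_g)$ in \eqref{eq:state}, with $g$ arbitrary, gives
\begin{align*}
&(\alpha(\xi)-s)\,\nu_t(\{z_j>\xi\})=0\quad\text{for a.e. }\xi>v_j,\\
&(\alpha(\xi)-s)\,\nu_t(\{z_j<\xi\})=0\quad\text{for a.e. }\xi<v_j.
\end{align*}
So $\lambda_j\equiv s$ between $v$ and any other point of $\supp\nu_t$. By Lemma~\ref{l:class}, $\nu_t$ is carried by $[v]_s$. Along our subsequence, the quantity in \eqref{eq:trace} thus tends to
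\begin{align*}
\int_0^T\!\int_K\dist\big(z,[w^+(t)]_{\gamma'(t)}\big)\,d\nu_t(z)\,dt=0.
\end{align*}
Since $w^+$ does not depend on the sequence, \eqref{eq:trace} follows.

If $n=1$, Step~2 is not needed. Moreover \eqref{eq:state} also holds for any Young measure generated by $w(t,\gamma(t)+y_k)$, where $y_k\to0^+$ outside the null set in the definition of $F_\gamma^+$. Step~3 then gives the essential limit.
\end{proof}

\section{Counterexamples}\label{s:counter}

All the examples come from one stationary profile, in which thin barriers accumulate at the origin.

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Let $A=\bigcup_{k\geq1}(2^{-k},2^{-k}+4^{-k})$, and set $\bar u=-1$ on $A$ and $\bar u=1$ on $\R\setminus A$. This function has one-sided limits $\bar u^\pm(x)$ at every $x\neq0$. Since $A$ has density zero at the origin, $\bar u$ has the one-sided Lebesgue values $\bar u^\pm(0)=1$ there. By dominated convergence, the stationary function $\bar u(x)$ has the averaged strong traces $\bar u^\pm(\gamma(t))$ on every Lipschitz curve $\gamma$.

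Let $c>0$. Suppose that $\gamma(0)=0$ and that $\gamma'$ lies between $c\bar u^-(\gamma)$ and $c\bar u^+(\gamma)$ a.e.\ in $(0,\tau)$. Then $\gamma'=-c$ a.e.\ on $\{\gamma\in A\}$, so $\gamma$ cannot cross a component of $A$ from left to right. Hence $\gamma\leq0$ on $(0,\tau)$. But then $\gamma'=c$ a.e., which is a contradiction. Since $\bar u^2\equiv1$, the function $\bar u$ solves Burgers' equation, and the case $c=1$ proves (a).

For (b), consider the system $\partial_tU+\partial_x\nabla\Phi(U)=0$ for $U=(u_1,u_2,u_3)$, where
\begin{align*}
\Phi(U)=P(u_1)+u_1u_2u_3+5(u_2^2-u_3^2),\qquad P(u)=u(u^2-1)^2.
\end{align*}
It has the uniformly convex entropy $|U|^2/2$. On the segment $\Sigma=[-1,1]\times\{(0,0)\}$, the eigenvalues of $D^2\Phi$ are
\begin{align*}
\lambda_2=P''(u_1)=20u_1^3-12u_1\in[-8,8],\qquad\lambda_3=-\lambda_1=\sqrt{100+u_1^2}.
\end{align*}
On $\Sigma$, orthonormal eigenvectors $r_1,r_2,r_3$ satisfy $|D^3\Phi(r_1,r_2,r_3)|=10/\sqrt{100+u_1^2}$. We take as state space a convex open neighbourhood of $\Sigma$ on which the eigenvalues remain distinct and $D^3\Phi(r_1,r_2,r_3)\neq0$.

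Let $\eta$ be a smooth entropy. Then $D^2\eta$ commutes with $D^2\Phi$, so $D^2\eta\,r_i=\beta_ir_i$ for some functions $\beta_i$. For distinct $i,j,k$, differentiating $D^2\eta(r_i,r_j)=0$ along $r_k$ gives
\begin{align*}
D^3\eta(r_1,r_2,r_3)=(\beta_i-\beta_j)\,(\partial_{r_k}r_i)\cdot r_j.
\end{align*}
The same identity holds for $\Phi$, with $\lambda$ in place of $\beta$. So $b=(\beta_i-\beta_j)/(\lambda_i-\lambda_j)$ does not depend on $i\neq j$, and $D^2\eta=a\,\mathrm{Id}+b\,D^2\Phi$ for smooth functions $a,b$. The symmetry of $D^3\eta$ now gives $\partial_{r_k}a+\lambda_i\partial_{r_k}b=0$ for both indices $i\neq k$. Hence $a$ and $b$ are constant.

Every entropy is thus a linear combination of $1$, the components of $U$, $|U|^2/2$ and $\Phi$. Up to constants, their fluxes are $0$, the components of $\nabla\Phi$, $U\cdot\nabla\Phi-\Phi$ and $|\nabla\Phi|^2/2$. All of these vanish at $(\pm1,0,0)$. So $U=(\bar u(x),0,0)$ is a weak solution that conserves every entropy. Since $\lambda_2(U)=8\bar u$, the case $c=8$ above concludes the proof.
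\end{proof}

\begin{remark}\label{r:multid}
In two space dimensions, take the flux $f(u)=(u^2/2,(u^2-1)^2)$. Let $u=-1$ on the rectangles $(2^{-k},2^{-k}+4^{-k})\times(-4^{-k},4^{-k})$, $k\geq1$, and $u=1$ elsewhere. This stationary weak solution is locally $BV$, so it has finite entropy, and $f'(u)=(u,0)$. A curve issuing from the origin with velocity in the convex hull of $f'(\pm1)$ stays on the first coordinate axis. By the argument above, it cannot have velocity $f'(u)$ at almost every time at which it passes through a Lebesgue point of $u$.
\end{remark}

\end{document}
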